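\documentclass[11pt,a4paper]{article}
\usepackage{latexsym,amssymb,amsmath}
\usepackage[shortlabels]{enumitem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\e}{\varepsilon}
\newcommand{\Gin}{G_{\mathrm{in}}}
\newcommand{\Gout}{G_{\mathrm{out}}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}

\newcommand{\bpf}[1][Proof.]{\smallskip\noindent{\it #1} }
\newcommand{\epf}{\nolinebreak\hspace{5pt}$\blacksquare$\medskip}
\newcommand{\bcpf}{\bpf[Proof of Claim.]}
\newcommand{\ecpf}{\nolinebreak\hspace{5pt}$\square$\medskip}

\title{Local versions of the Vizing and Goldberg--Seymour theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G=(V,E)$ be a multi-graph and let $s:V\to\{0,1,\dots\}$. We prove that if every subgraph $H$ has chromatic index at most $\max_v(d_H(v)+s(v))$, then $G$ has a proper edge colouring in which each edge $xy$ gets a colour at most $\max\{d(x)+s(x),d(y)+s(y)\}$. This contains and sharpens the local Vizing theorem of Conley, Greb\'\i k and Pikhurko. We also prove a common generalisation of their theorem and the Goldberg--Seymour theorem. In particular, one can always bound the colour of $xy$ by the largest of $d(x)+1$, $d(y)+1$ and the maximum density, rounded up, of an odd set containing $x$ and $y$. Both results are derived from a lemma on removing one colour.
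\end{abstract}

\section{Introduction}

The \emph{chromatic index} $\chi'(G)$ of a multi-graph $G$ is the least number of colours needed to colour its edges \emph{properly}, that is, with different colours on edges that meet. Many upper bounds on it are collected in the book~\cite{SSTF}. The best known is the bound $\Delta(G)+\pi(G)$ of Vizing~\cite{Vizing64} and Gupta~\cite{Gupta}, where $\Delta(G)$ is the maximum degree and $\pi(G)$ is the maximum multiplicity. A much stronger one was conjectured by Goldberg~\cite{Goldberg73} and Seymour~\cite{Seymour} and proved by Chen, Jing and Zang~\cite{CJZ} (see also~\cite{CHYZ}): $\Delta(G)+1$ colours suffice unless some odd set of vertices spans too many edges.

In a local version of such a bound, the colours are positive integers and each edge has its own upper limit. Given a function $s$ from the vertices to the non-negative integers, let us call an edge colouring $\phi$ \emph{$s$-local} if
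\begin{equation}\label{eq:local}
\phi(e)\le\max\{d(x)+s(x),\,d(y)+s(y)\}
\end{equation}
for every edge $e$ with endpoints $x$ and $y$, where $d$ denotes the degree. The list colouring theorems of Borodin, Kostochka and Woodall~\cite{BKW} give proper $s$-local colourings with $s=0$ for bipartite multi-graphs and with $s=\lfloor d/2\rfloor$ in general. Christiansen~\cite{Christiansen} showed that $s=1$ works for simple graphs, as conjectured by Bonamy, Delcourt, Lang and Postle~\cite{BDLP}. Conley, Greb\'\i k and Pikhurko~\cite{CGP} extended this to multi-graphs, taking $s(v)$ to be $\pi(v)$, the maximum multiplicity at~$v$. Dhawan~\cite{Dhawan} generalised their theorem to lists in which the edges at each vertex $v$ have $d(v)+\pi(v)$ colours in common. Fractional analogues are due to Kelly and Postle~\cite{KP}, while Qi and Yu~\cite{QY} studied when a $\pi$-local colouring can use just $\chi'(G)$ colours.

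The proofs in~\cite{Christiansen,CGP,Dhawan} rework the recolouring argument behind the global bound, with the help of a potential function. Our first result shows that the global bound itself is enough, whatever $s$ is. For a subgraph $H$, we read~\eqref{eq:local} with the degrees $d_H$ and the same function~$s$.

\begin{theorem}\label{th:main}
For every multi-graph $G=(V,E)$ and every $s:V\to\{0,1,\dots\}$, the following are equivalent.
\begin{enumerate}[(i)]
\item\label{it:loc} Every subgraph of $G$ admits a proper $s$-local edge colouring.
\item\label{it:glob} Every subgraph $H$ of $G$ satisfies $\chi'(H)\le\max\{d_H(v)+s(v): v\in V(H)\}$.
\item\label{it:reg} Every connected subgraph $H$ of $G$ on which $d_H+s$ takes a single value $k$ satisfies $\chi'(H)\le k$.
\end{enumerate}
\end{theorem}

For $s=\pi$, Condition~\ref{it:glob} is Ore's form~\cite{Ore} of Vizing's theorem, so we recover the main result of~\cite{CGP}. Here are some other choices of~$s$.

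\begin{corollary}\label{cr:main}
Let $G=(V,E)$ be a multi-graph and let $\ell\ge1$ be an integer. In each of the following cases, $G$ admits a proper $s$-local edge colouring.
\begin{enumerate}[(a)]
\item\label{it:order} The set $V$ is linearly ordered in any way, and $s(v)$ is the largest number of edges joining $v$ to a single earlier vertex (with $s=0$ at the first vertex).
\item\label{it:forest} The graph $G$ is simple, $F\subseteq V$ induces a forest, $s=0$ on $F$ and $s=1$ elsewhere.
\item\label{it:odd} There is no odd cycle of length less than $2\ell+1$, and $s(v)=\lceil (d(v)-1)/(2\ell)\rceil$.
\item\label{it:girth} There is no cycle of length between $3$ and $2\ell-1$, and $s(v)=\lceil \pi(G)/\ell\rceil$.
\end{enumerate}
\end{corollary}

Part~\ref{it:order} strengthens \cite[Theorem~1]{CGP}, since each multiplicity is now charged to only one of its two endpoints. Part~\ref{it:forest} strengthens \cite[Theorem~2]{CGP}, which corresponds to $F$ being the set of vertices of maximum degree. Parts~\ref{it:odd} and~\ref{it:girth} are local versions of the bounds of Goldberg~\cite{Goldberg84} and Steffen~\cite{Steffen}; for $\ell=1$ they were known.

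The Goldberg--Seymour bound does not have the form in~\ref{it:glob}, and our second result covers it. For $S\subseteq V$, let $E(S)$ be the set of edges inside $S$ and let $d_S(v)$ be the number of them at~$v$. Given $s$ and an integer $m\ge1$, call $S$ \emph{$m$-dense} if $|S|$ is odd and
\begin{equation}\label{eq:dense}
\sum_{v\in S}\max\{s(v),\,m-d_S(v)\}<m.
\end{equation}
Call $S$ \emph{dense} if it is $m$-dense for some~$m$. Keeping only the second term of each maximum, we see that an $m$-dense set satisfies
\begin{equation}\label{eq:overfull}
2|E(S)|>m(|S|-1),
\end{equation}
so its edges cannot be properly coloured with $m$ colours. Let $\Gamma_s(e)$ be the largest value of $m+1$ such that the edge $e$ lies inside an $m$-dense set, or $0$ if it lies inside no dense set. Finally, let $\e(v):=1$ if $s(v)=0$ or $v$ belongs to a dense set, and let $\e(v):=0$ otherwise.

\begin{theorem}\label{th:GS}
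For every multi-graph $G=(V,E)$ and every $s:V\to\{0,1,\dots\}$, there is a proper edge colouring $\phi$ such that every edge $e$ with endpoints $x$ and $y$ satisfies
\begin{equation}\label{eq:GS}
\phi(e)\le\max\big\{d(x)+s(x)+\e(x),\ d(y)+s(y)+\e(y),\ \Gamma_s(e)\big\}.
\end{equation}
\end{theorem}

The terms of $x$ and $y$ in~\eqref{eq:dense} alone show that $\Gamma_s(e)\le d(x)+d(y)$, so distant dense parts of $G$ cannot make this bound large. If $s=\pi$ then there are no dense sets: for any $x\in S$, the sum in~\eqref{eq:dense} is at least $m-d_S(x)+\sum_{v\in S\setminus\{x\}}\pi(v)\ge m$. In this case Theorem~\ref{th:GS} is exactly the theorem of~\cite{CGP}. At the other extreme, taking $s=0$ and using~\eqref{eq:overfull}, we get a local Goldberg--Seymour theorem.

\begin{corollary}\label{cr:GS}
Every multi-graph has a proper edge colouring $\phi$ such that every edge $e$ with endpoints $x$ and $y$ satisfies
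$$
\phi(e)\le\max\left\{d(x)+1,\ d(y)+1,\ \max_S\left\lceil\frac{2|E(S)|}{|S|-1}\right\rceil\right\},
$$
where $S$ ranges over the sets of odd size that contain $x$ and $y$.
\end{corollary}

The Goldberg--Seymour theorem is an ingredient of our proof of Theorem~\ref{th:GS}, so we do not reprove it. Theorem~\ref{th:main} does not depend on it.

The density term is needed even when $\chi'(G)\le\Delta(G)+1$. Take seven disjoint triangles, each with multiplicities $3,3,2$, and join their seven vertices of degree $6$ to a new vertex~$w$. Here $\chi'=\Delta+1=8$. In any proper $8$-colouring, each edge at $w$ repeats a colour of the double edge of its triangle. So some double edge uses a colour at least $7$, although its endpoints have degree~$5$.

The Petersen graph shows that $\e$ cannot be omitted from~\eqref{eq:GS} when $s=0$. We expect that it can be omitted whenever $s\ge1$, but we have not been able to prove this. Theorem~\ref{th:GS} misses that statement by one colour, and only at vertices of dense sets. Also, all our lists are initial segments of the integers; we make no claim about the more general lists of~\cite{BKW,Dhawan}.

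\section{Notation and preliminaries}

We write $\N:=\{1,2,\dots\}$ and $[k]:=\{1,\dots,k\}$. Multi-graphs are finite and have no loops. For an edge $e$, we write $e=xy$ if its endpoints are $x$ and $y$, and $x\in e$ if $x$ is one of them. The number of edges between $x$ and $y$ is $\pi(x,y)$. For disjoint $X,Y\subseteq V$, the set of edges between $X$ and $Y$ is $E(X,Y)$. An edge \emph{meets} a set if it has an endpoint in it. To \emph{contract} a set $X$ is to delete $E(X)$ and identify the vertices of $X$, keeping all other edges.

From now on, a \emph{colouring} is an edge colouring, and a \emph{$k$-colouring} is one with values in~$[k]$. A colour is \emph{missing} at a vertex if no edge at this vertex has it.

We use the Goldberg--Seymour theorem in the following form.

\begin{theorem}[Chen, Jing and Zang~\cite{CJZ}]\label{th:CJZ}
Let $k\in\N$ and let $G$ be a multi-graph with $\Delta(G)\le k-1$. If $2|E(S)|\le k(|S|-1)$ for every set $S$ of odd size, then $\chi'(G)\le k$.
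\end{theorem}

For Corollary~\ref{cr:main}, we need four classical facts about a multi-graph $H$; see~\cite{SSTF}.
\begin{enumerate}[(C1)]
\item\label{it:C1} Suppose that $\Delta(H)\le k$, $\chi'(H)=k+1$ and $\chi'(H-e)=k$ for an edge~$e$. Then each $x\in e$ has a neighbour $z$ with $d_H(z)+\pi_H(x,z)>k$. This follows from Vizing's Fan Equation~\cite[Theorem~2.1]{SSTF}.
\item\label{it:C2} If $H$ is simple, $\Delta(H)\le k$ and the vertices of degree $k$ induce a forest, then $\chi'(H)\le k$ (Fournier~\cite{Fournier}).
\item\label{it:C3} If $H$ has no odd cycle of length less than $2\ell+1$, then $\chi'(H)\le\Delta(H)+\lceil(\Delta(H)-1)/(2\ell)\rceil$ (Goldberg~\cite{Goldberg84}).
\item\label{it:C4} If $H$ has no cycle of length between $3$ and $2\ell-1$, then $\chi'(H)\le\Delta(H)+\lceil\pi(H)/\ell\rceil$ (Steffen~\cite{Steffen}).
\end{enumerate}

\section{Removing one colour}

A familiar proof of K\H{o}nig's edge colouring theorem removes a matching that covers all vertices of maximum degree and applies induction. In general, the set $A$ that we would like to cover has no such matching. We therefore remove a matching together with one further edge at each uncovered vertex of~$A$. If these edges are chosen well, then they can be put back at no cost, however the rest has been coloured. The choice is in the spirit of the Gallai--Edmonds structure theorem (see~\cite{LP}), although we do not need that theorem.

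\begin{lemma}\label{lm:remove}
Let $k\in\N$, let $G=(V,E)$ be a connected multi-graph with $\Delta(G)\le k$, and let $A$ be a proper subset of~$V$. Then there is $R\subseteq E$ with the following properties.
\begin{enumerate}[(R1)]
\item\label{it:R1} Every edge of $R$ meets $A$, and every vertex of $A$ is an endpoint of an edge of~$R$.
\item\label{it:R2} For every proper $(k-1)$-colouring $\psi$ of $G-R$, there is a proper $k$-colouring of $G$ that agrees with $\psi$ on all edges not meeting~$A$.
\end{enumerate}
\end{lemma}

\bpf Let $\rho(v)$ be the distance from $v$ to $V\setminus A$. It is finite, since $G$ is connected and $A\ne V$. For a matching $M$, let $U(M)$ be the set of vertices of $A$ not covered by~$M$. Let $t$ be the minimum of $|U(M)|$ and let $\M_0$ be the family of matchings that attain it.

For $i=1,\dots,t$ in turn, choose a vertex
\begin{equation}\label{eq:choice}
a_i\in\bigcup_{M\in\M_{i-1}}U(M)\setminus\{a_1,\dots,a_{i-1}\}\quad\mbox{with $\rho(a_i)$ as small as possible},
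\end{equation}
and let $\M_i:=\{M\in\M_{i-1}: a_i\in U(M)\}$. Thus $\M_i$ is non-empty and consists of those $M\in\M_0$ that cover none of $a_1,\dots,a_i$. Since $\rho(a_i)\ge1$, we can fix an edge $h_i=a_ib_i$ with $\rho(b_i)<\rho(a_i)$. The edges $h_1,\dots,h_t$ are distinct, because $a_i$ is the endpoint of $h_i$ with the larger value of~$\rho$.

Take $M^*\in\M_t$. By discarding edges, we can assume that every edge of $M^*$ meets~$A$. As $U(M^*)=\{a_1,\dots,a_t\}$, no $h_i$ is in $M^*$ and the set $R:=M^*\cup\{h_1,\dots,h_t\}$ satisfies~\ref{it:R1}.

Let $\psi$ be as in~\ref{it:R2}. For $i=t,t-1,\dots,0$, we construct a proper $k$-colouring $\phi_i$ of $G-\{h_1,\dots,h_i\}$ such that $\phi_i$ agrees with $\psi$ on the edges not meeting $A$, and the edges of colour $k$ form a matching in~$\M_i$. Then $\phi_0$ is the required colouring. We obtain $\phi_t$ from $\psi$ by giving colour $k$ to the edges of~$M^*$.

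Suppose that $i\ge1$ and that we have $\phi_i$. Let $M\in\M_i$ be the set of its edges of colour~$k$. The vertex $b_i$ is covered by $M$, as otherwise adding $h_i$ to $M$ would contradict the minimality of~$t$. At most $k-1$ edges at $b_i$ are coloured and one of them has colour $k$, so some colour $\beta\in[k-1]$ is missing at~$b_i$.

As $k$ is missing at $a_i$, the component of $a_i$ in the subgraph formed by the colours $\beta$ and $k$ is a path $P$ that starts at $a_i$. Let its vertices be $v_0=a_i,v_1,\dots,v_p$, where $p\ge0$. Its colours alternate, starting with~$\beta$. Let $P_j$ be the set of its first $j$ edges.

If $p$ were odd, then $M\triangle P_p$ would be a matching that covers $a_i$ as well as every vertex covered by $M$, contradicting the minimality of~$t$. So $p$ is even. For even $j$ with $2\le j\le p$, the matching $M\triangle P_j$ covers the same vertices as $M$, except that it gains $a_i$ and loses~$v_j$. Hence $v_j\in A$, again by the minimality of~$t$. It follows that every edge of $P$ meets~$A$.

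Let $M':=M\triangle P_p$. Then $U(M')=(U(M)\setminus\{a_i\})\cup\{v_p\}$, so $M'\in\M_{i-1}$. The vertex $v_p$ is either $a_i$ or a vertex covered by $M$, so it is none of $a_1,\dots,a_{i-1}$. Thus it was a candidate in~\eqref{eq:choice}, and
$$
\rho(v_p)\ge\rho(a_i)>\rho(b_i).
$$
In particular, $b_i\ne v_p$. Each of $v_0,\dots,v_{p-1}$ is incident to an edge of colour $\beta$, so $b_i$ does not lie on $P$ at all.

Swap the colours $\beta$ and $k$ on~$P$. Now $\beta$ is missing at both $a_i$ and $b_i$, and we give this colour to~$h_i$. The resulting colouring $\phi_{i-1}$ is proper, its edges of colour $k$ form $M'$, and only edges meeting $A$ have been changed. This completes the construction.\epf

\bpf[Proof of Theorem~\ref{th:main}.] Clearly, \ref{it:loc} implies~\ref{it:glob}, and \ref{it:glob} implies~\ref{it:reg}. Since~\ref{it:reg} passes to subgraphs, it remains to show that a multi-graph $G$ satisfying~\ref{it:reg} has a proper $s$-local colouring. We use induction on $|V|+|E|$, and may assume that $G$ is connected and has an edge.

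Let $k$ be the maximum of $d+s$ and let $A$ be the set of vertices that attain it. If $A=V$, then $G$ has a proper $k$-colouring by~\ref{it:reg}, and this colouring is $s$-local. Otherwise, let $R$ be given by Lemma~\ref{lm:remove}. By~\ref{it:R1}, we have $R\ne\emptyset$ and $d_{G-R}(v)+s(v)\le k-1$ for every vertex~$v$. By induction, $G-R$ has a proper $s$-local colouring $\psi$, which is thus a $(k-1)$-colouring. Let $\phi$ be the colouring of $G$ given by~\ref{it:R2}. If an edge meets $A$, then the right-hand side of~\eqref{eq:local} equals~$k$. Every other edge has kept its colour from $\psi$. So $\phi$ is $s$-local.\epf

The proof is constructive. If each edge is weighted by its number of endpoints in $A$, then each candidate in~\eqref{eq:choice} can be tested by one maximum weight matching computation. Hence an $s$-local colouring can be found in polynomial time whenever the colourings in~\ref{it:reg} can.

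\bpf[Proof of Corollary~\ref{cr:main}.] We verify Condition~\ref{it:glob} of Theorem~\ref{th:main}. Let $H$ be a subgraph with at least one edge and let $k$ be the maximum of $d_H+s$ on $V(H)$.

In Case~\ref{it:order}, suppose that $\chi'(H)>k$, and take a minimal subgraph $H'$ of $H$ with this property. It has no isolated vertices, and \ref{it:C1} applies to each of its edges. So the first vertex $x$ of $H'$ has a neighbour $z$ with $d_{H'}(z)+\pi_{H'}(x,z)>k$. This is impossible, as $x$ precedes $z$ and thus $\pi(x,z)\le s(z)$.

In Case~\ref{it:forest}, every vertex of degree $k$ in $H$ belongs to $F$, so~\ref{it:C2} applies. In Cases~\ref{it:odd} and~\ref{it:girth}, take $v$ with $d_H(v)=\Delta(H)$. Then $d_H(v)+s(v)$ is at least the bound in~\ref{it:C3} or~\ref{it:C4} respectively.\epf

\section{Dense sets}

We prove Theorem~\ref{th:GS} in a form that is better suited to induction. Besides Lemma~\ref{lm:remove}, the proof uses the standard device of cutting a multi-graph along a small odd cut and colouring the two sides separately, which appears, for example, in Seymour's work~\cite{Seymour}.

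\begin{theorem}\label{th:ind}
Let $k\in\N$, let $G=(V,E)$ be a multi-graph, and let $s:V\to\{0,1,\dots\}$, $W\subseteq V$ and $g:E\to[k]$. Define $f(v):=d(v)+s(v)+1$ for $v\in W$ and $f(v):=d(v)+s(v)$ for $v\notin W$. Suppose that the following hold.
\begin{enumerate}[(A1)]
\item\label{it:A1} The set $W$ contains every dense set and every vertex $v$ with $s(v)=0$.
\item\label{it:A2} If $v\in e$ then $g(e)\ge f(v)$.
\item\label{it:A3} If $e$ lies inside an $m$-dense set then $g(e)>m$.
\end{enumerate}
Then $G$ has a proper colouring $\phi$ with $\phi(e)\le g(e)$ for every $e\in E$.
\end{theorem}

\bpf We use induction on $k+|V|$. The hypotheses pass to components, so we may assume that $G$ is connected and has an edge. Then $d(v)+1\le f(v)\le k$ for every vertex $v$, by~\ref{it:A1} and~\ref{it:A2}. In particular, $k\ge2$ and $\Delta(G)\le k-1$.

By~\eqref{eq:overfull}, every dense set spans an edge. So, by~\ref{it:A3}, there is no $m$-dense set with $m\ge k$. As $s(v)\le k-d(v)$ for all $v$, the sum in~\eqref{eq:dense} for $m=k$ equals $k|S|-2|E(S)|$. Therefore,
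\begin{equation}\label{eq:k}
2|E(S)|\le k(|S|-1)\quad\mbox{for every $S\subseteq V$ of odd size}.
\end{equation}
Theorem~\ref{th:CJZ} now gives $\chi'(G)\le k$. Thus we are done if $g$ is identically $k$, and we assume that it is not.

\medskip\noindent\textbf{Case 1.} There is no $(k-1)$-dense set.\smallskip

Let $A:=\{v\in V: f(v)=k\}$. Every edge that meets $A$ has $g(e)=k$, so $A\ne V$. Let $R$ be given by Lemma~\ref{lm:remove}. We apply induction to $G-R$, with $k-1$ in place of $k$, the same $s$ and $W$, and $g':=\min\{g,k-1\}$. Deleting edges does not decrease the sum in~\eqref{eq:dense}, so an $m$-dense set of $G-R$ is $m$-dense in $G$ and has $m\le k-2$. This gives~\ref{it:A1} and~\ref{it:A3}. By~\ref{it:R1}, the new value of $f(v)$ is at most $\min\{f(v),k-1\}$, which gives~\ref{it:A2}.

So $G-R$ has a proper colouring $\psi\le g'$. Let $\phi$ be the $k$-colouring of $G$ given by~\ref{it:R2}. The edges meeting $A$ have $g(e)=k$, while all other edges have $\phi(e)=\psi(e)\le g(e)$, as required.

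\medskip\noindent\textbf{Case 2.} There is a $(k-1)$-dense set.\smallskip

For $X\subseteq V$, define
$$
\theta(X):=(k-1)|X|-2|E(X)|=\sum_{v\in X}\big(k-1-d_X(v)\big).
$$
Note that
\begin{equation}\label{eq:W}
s(v)\le k-1-d(v)\quad\mbox{for every $v\in W$}.
\end{equation}
Hence an odd subset $X$ of $W$ is $(k-1)$-dense if and only if $\theta(X)\le k-2$. Let $S$ minimise $\theta$ over all odd subsets of~$W$. By~\ref{it:A1} and the assumption of this case, $\theta(S)\le k-2$. So $S$ is $(k-1)$-dense and $|S|\ge3$. By~\ref{it:A3}, we have $g(e)=k$ for all $e\in E(S)$; in particular, $S\ne V$. Writing $c:=|E(S,V\setminus S)|$, we have
\begin{equation}\label{eq:cut}
c+\sum_{v\in S}\big(k-1-d(v)\big)=\theta(S)\le k-2.
\end{equation}
Let $\Gin$ be obtained from $G$ by contracting $V\setminus S$ to a vertex $w$, and let $\Gout$ be obtained from $G$ by contracting $S$ to a vertex~$z$. Both $w$ and $z$ have degree~$c$.

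\begin{claim}\label{cl:in}
We have $\chi'(\Gin)\le k$.
\end{claim}

\bcpf We check the hypotheses of Theorem~\ref{th:CJZ}. By~\eqref{eq:cut}, we have $c\le k-2$, so $\Delta(\Gin)\le k-1$. Odd sets that avoid $w$ are covered by~\eqref{eq:k}. Any other odd set is $T\cup\{w\}$, where $T\subseteq S$ has even size. The choice of $S$ gives $\theta(S)\le\theta(S\setminus T)$, that is,
$$
2|E(T)|+2|E(T,S\setminus T)|\ge(k-1)|T|.
$$
On the other hand, summing the degrees over $T$, we get
$$
2|E(T)|+|E(T,S\setminus T)|+|E(T,V\setminus S)|\le(k-1)|T|.
$$
Subtracting the first inequality from twice the second gives $2|E(T)|+2|E(T,V\setminus S)|\le(k-1)|T|$. The left-hand side is twice the number of edges of $\Gin$ inside $T\cup\{w\}$, so the claim follows.\ecpf

We want to apply induction to $\Gout$. Keep $k$, $g$ and the values of $s$ outside $S$, and put
$$
s(z):=\sum_{v\in S}s(v)\qquad\mbox{and}\qquad W':=(W\setminus S)\cup\{z\}.
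$$
Fix $u\in S$. Using~\eqref{eq:W} in~\eqref{eq:cut} for all $v\in S\setminus\{u\}$, we obtain
\begin{equation}\label{eq:z}
c+s(z)+1\le d(u)+s(u)\le k-1.
\end{equation}
Every edge at $z$ comes from an edge at some $u\in S$, and the other vertices keep their degrees. So~\eqref{eq:z} shows that $\Gout$ satisfies~\ref{it:A2}.

\begin{claim}\label{cl:out}
If $T$ is $m$-dense in $\Gout$ and $z\in T$, then $T^*:=(T\setminus\{z\})\cup S$ is $m$-dense in~$G$.
\end{claim}

\bcpf Below, $d_T$ and $E(T)$ refer to $\Gout$, while $d_{T^*}$ refers to~$G$. Note that $|T^*|$ is odd.

Suppose first that $m\le k-1$. The vertices of $T\setminus\{z\}$ contribute the same terms to~\eqref{eq:dense} for $T$ and for~$T^*$. So it is enough to show that
\begin{equation}\label{eq:lift}
\sum_{v\in S}\max\{s(v),\,m-d_{T^*}(v)\}\le\max\{s(z),\,m-d_T(z)\}.
\end{equation}
If the term of each $v\in S$ equals $s(v)$, then the sum is $s(z)$ and we are done. Otherwise, the term of some $u\in S$ is $m-d_{T^*}(u)=(k-1-d_{T^*}(u))-(k-1-m)$. By~\eqref{eq:W} and $m\le k-1$, the term of any other $v\in S$ is at most $k-1-d_{T^*}(v)$. Since $\sum_{v\in S}d_{T^*}(v)=2|E(S)|+d_T(z)$, the sum in~\eqref{eq:lift} is at most
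$$
\theta(S)-d_T(z)-(k-1-m)<m-d_T(z).
$$
This proves the claim for $m\le k-1$.

It remains to rule out $m\ge k$. In this case, \eqref{eq:overfull} gives $2|E(T)|>k(|T|-1)$, that is, $\sum_{v\in T}(k-d_T(v))\le k-1$. For $v\in T\setminus\{z\}$, we have $\max\{s(v),k-1-d_T(v)\}\le k-d_T(v)$. For $v=z$, this inequality is strict by~\eqref{eq:z}. Hence $T$ is $(k-1)$-dense in $\Gout$. By the first part of the proof, $T^*$ is dense in $G$, so $T^*\subseteq W$ by~\ref{it:A1}. However,
$$
\theta(T^*)=\theta(S)+(k-1)(|T|-1)-2|E(T)|<\theta(S),
$$
contradicting the choice of~$S$.\ecpf

An $m$-dense set of $\Gout$ that avoids $z$ is $m$-dense in $G$ as well. Together with Claim~\ref{cl:out}, this shows that $\Gout$ satisfies~\ref{it:A1} (with $W'$) and~\ref{it:A3}. As $\Gout$ has fewer vertices than $G$, it has a proper colouring $\phi_{\mathrm{out}}\le g$ by induction.

Let $\phi_{\mathrm{in}}$ be a proper $k$-colouring of $\Gin$, which exists by Claim~\ref{cl:in}. Each of the two colourings gives distinct colours from $[k]$ to the edges of $E(S,V\setminus S)$. After permuting the colours of $\phi_{\mathrm{in}}$, we can assume that they agree on these edges. Then they combine into a proper colouring $\phi$ of~$G$. Since $g(e)=k$ for all $e\in E(S)$, we have $\phi\le g$, which finishes the proof.\epf

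\bpf[Proof of Theorem~\ref{th:GS}.] Let $W:=\{v\in V:\e(v)=1\}$, let $g(e)$ be the right-hand side of~\eqref{eq:GS}, and let $k\in\N$ be any upper bound on~$g$. Conditions~\ref{it:A1}--\ref{it:A3} hold by the definitions of $\e$ and $\Gamma_s$, so Theorem~\ref{th:ind} gives the required colouring.\epf

\end{document}
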